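# Categorical sequences and the Mislin genus

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that nilpotent spaces of finite type in the same Mislin genus have the same categorical sequence, as conjectured by Nendorf, Scoville and Strom. In particular, Lusternik–Schnirelmann category is a genus invariant of finite nilpotent complexes, which answers a question of McGibbon. For a simply-connected finite complex we show that $\mathrm{cat}(X)=\max_p\mathrm{cat}(X_{(p)})$. For every $k\ge2$ we construct two infinite complexes in the same genus with categories $k$ and $2k$; this is the largest possible gap, and it solves a problem of Roitberg. Finally, we disprove the two product conjectures for categorical sequences.

## Introduction

A space $X$ has *Lusternik–Schnirelmann category* at most $k$, written $\mathrm{cat}(X)\le k$, if it is a union of $k+1$ open sets that contract in $X$. Nendorf, Scoville and Strom [15] refined this number to the *categorical sequence*
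$$\sigma_X(k)=\inf\{n\mid \mathrm{cat}_X(X_n)\ge k\},$$
where $\mathrm{cat}_X(X_n)$ is the category of the inclusion of the $n$-skeleton.

Their principal application concerns the *Mislin genus* $\mathcal G(X)$. This is the set of nilpotent homotopy types $Y$ of finite type with $Y_{(p)}\simeq X_{(p)}$ for all primes $p$. McGibbon [13] asked whether category is constant on a genus. Roitberg [16] gave an infinite-dimensional counterexample, leaving the question for finite complexes.

Positive answers were obtained by Ghienne [7] for $Sp(3)$ and by Costoya-Ramos [3] for H-spaces of rank two. In [15, Section 7] it is shown that the entire sequence is constant on $\mathcal G(Sp(3))$, and Conjecture 3 there predicts the same for every genus. Our main result is that conjecture.

**Theorem 5.1.** *If $X$ is nilpotent of finite type and $Y\in\mathcal G(X)$, then $\sigma_Y=\sigma_X$. In particular, $\mathrm{cat}(Y)=\mathrm{cat}(X)$ if both spaces are finite-dimensional.*

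For simply-connected spaces there is an explicit formula.

**Theorem 3.2.** *If $X$ is simply-connected of finite type, then $\sigma_X(k)=\min_p\sigma_{X_{(p)}}(k)$ for all $k$. If $X$ is also finite, then $\mathrm{cat}(X)=\max_p\mathrm{cat}(X_{(p)})$.*

The best earlier general estimate we know is
$$\mathrm{cat}(X)\le 2\sup_p\mathrm{cat}(X_{(p)}),$$
due to Cornea [1] with an improvement by Stanley [18]; see also [6] and [17, (1.1)]. Costoya-Ramos [3] obtained the bound $1+\sup_p\mathrm{cat}(X_{(p)})$ when $X$ is rationally a product of odd spheres.

Roitberg [17] asked for pairs of spaces in one genus with categories $k$ and $2k$. His example has $k=1$, and we supply all the others. Thus the factor $2$, which disappears for finite complexes, is optimal for infinite ones.

**Theorem 6.2.** *For each $k\ge2$ there are simply-connected spaces $W$ and $X$ of finite type, in the same genus, with $\mathrm{cat}(W)=k$ and $\mathrm{cat}(X)=2k$.*

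The same construction settles the remaining conjectures of [15]. Write $(\sigma*\tau)(k)=\min_{i+j=k}(\sigma(i)+\tau(j))$. Conjecture 1 of [15] asserts that $\sigma_{X\times Y}=\sigma_X*\sigma_Y$ for simply-connected rational spaces. Conjecture 2 asserts that $\sigma_{X\times Y}\ge\sigma_X*\sigma_Y$ in general. Both fail, by an arbitrarily large amount.

**Theorem 6.3.** *For each even $N\ge8$ there is a simply-connected rational space $Y$ such that, for the rational sphere $S=S^{2N}$,*
$$\sigma_{Y\times S}(4)\le 2N+7<3N\le(\sigma_Y*\sigma_S)(4).$$

The key to the positive results is Theorem 2.2: any two rational sections of a Ganea fibration are homotopic over each member of a cover by just *two* open sets. This lets us assemble sections given at different primes. Fundamental groups need a further argument, since already $\mathrm{cat}(S^1_{(p)})>\mathrm{cat}(S^1)$. That argument occupies Section 4.

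## 1 Preliminaries

This section fixes notation and collects the obstruction theory we need.

### 1.1 Basics

We work up to weak equivalence, taking CW approximations when necessary. A nilpotent space has *finite type* if its homotopy groups are finitely generated, or equivalently if it has a CW model with finite skeleta. A space is *homotopy discrete* if its components are contractible. Our reference for localization of nilpotent groups and spaces is [10].

Let $E\to B$ be a fibration with simply-connected fiber $F$. We write $E_P$ for its fiberwise localization at a set of primes $P$ (see [12]) and $E_{(0)}$ for its fiberwise rationalization. We write $E[m]$ for the fiberwise Postnikov section that kills $\pi_iF$ for $i>m$. The fibration is *truncated* if $E\simeq E[m]$ for some $m$.

### 1.2 Spaces of sections

Keep $E\to B$ as above. For a space $B'$ over $B$, let $\Gamma(B';E)$ be the space of lifts of $B'\to B$, which we call *sections over $B'$*. Homotopies of sections are always vertical. We use two standard facts (see [14]).

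**(S1)** The map $\Gamma(B;E[m])\to\Gamma(B;E[m-1])$ is a principal fibration whose group has homotopy groups $H^{m-i}(B;\pi_mF)$. Hence, if $E$ is truncated or $B$ is a finite complex, the components of $\Gamma(B;E)$ are nilpotent, and they are $P$-local when $F$ is. If $B$ is finite, then $\Gamma(B;E)\to\Gamma(B;E_P)$ localizes each component at $P$.

**(S2)** Call $B'\to B$ *$P$-acyclic* if it induces a cohomology isomorphism for every local system of $\mathbb Z_P$-modules on $B$. This holds if its homotopy fibers have the $\mathbb Z_P$-homology of a point, as they do for $E\to E_P$. If $F$ is $P$-local, a $P$-acyclic map induces an equivalence $\Gamma(B;E)\to\Gamma(B';E)$.

**Lemma 1.1.** *If $B$ is a finite complex and $P\cap P'=\varnothing$, then*
$$\pi_0\Gamma(B;E_{P\cup P'})\longrightarrow\pi_0\Gamma(B;E_P)\times_{\pi_0\Gamma(B;E_{(0)})}\pi_0\Gamma(B;E_{P'})$$
*is bijective.*

*Proof.* The four localizations of $F$ form a homotopy pullback square, so the four section spaces do too. Hence the map is onto.

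Let $c$ be a section of $E_{P\cup P'}$, and let $G$ be the fundamental group of its component. By (S1), the classes with the same image as $c$ correspond to the double cosets $G_P\backslash G_{(0)}/G_{P'}$. If $G$ is abelian there is only one, because $\mathbb Q=\mathbb Z_P+\mathbb Z_{P'}$. The nilpotent case follows by induction over central extensions. ∎

**Lemma 1.2.** *Let $B'\to B$ be a regular covering with finite group $\Delta$ of order prime to $p$. If $E$ is truncated with $p$-local fiber, then $\pi_0\Gamma(B;E)\to(\pi_0\Gamma(B';E))^\Delta$ is bijective.*

*Proof.* We have $\Gamma(B;E)\simeq\Gamma(B';E)^{h\Delta}$. Each invariant component of $\Gamma(B';E)$ is $p$-local and nilpotent. Its Postnikov tower, refined by the lower central series of the action of $\pi_1$, has finitely many layers $K(M,i)$, with $M$ a $\mathbb Z_{(p)}[\Delta]$-module. Since $H^{>0}(\Delta;M)=0$, the homotopy fixed point space of that component is nonempty and connected. ∎

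### 1.3 Lusternik–Schnirelmann category

Let $X$ be connected, with path fibration $\mathcal PX\to X$. The Ganea fibration $G_k(X)\to X$ is the fiberwise join of $k+1$ copies of $\mathcal PX$. A map to $X$ has category at most $k$ exactly when it lifts to $G_k(X)$ (see [2]).

We give joins Milnor's topology. A point of $G_k(X)$ is a formal sum $e=\sum_{i=0}^kt_ie_i$. Its *weight* is the point $t(e)=(t_0,\dots,t_k)$ of the standard simplex. The fiber of $G_k(X)$ is the $(k+1)$-fold join of $\Omega X$. It is simply-connected under the following hypothesis:

$(*)$ either $k\ge2$, or $k=1$ and $X$ is simply-connected.

**Lemma 1.3.** *Assume $(*)$ and $n\ge2$. For any set of primes $P$ the following are equivalent:*

(a) *$G_k(X)_P$ has a section over $X_n$;*

(b) *$G_k(X_n)_P$ has a section over $X_n$;*

(c) *$G_k(X)_P[n-1]$ has a section over $X$.*

*Proof.* The map $\Omega X_n\to\Omega X$ is $(n-1)$-connected. So the map of $(k+1)$-fold joins is $n$-connected, and it remains so after localization. This shows that (a) and (b) are equivalent, as in [6] and [15, Proposition 2.2].

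A section of $G_k(X)_P[n-1]$ over $X_n$ lifts to $G_k(X)_P$, and it also extends over $X$, because in both cases the obstruction groups vanish. So (a) and (c) are equivalent. ∎

For $n\le2$, conditions (a) and (c) hold automatically.

## 2 Sections of Ganea fibrations

We now compare two sections of the same Ganea fibration. Define a self-map $\varphi$ of the simplex by
$$\varphi(t)_i=\frac{2^it_i}{\sum_j2^jt_j}.$$
It preserves supports, and its only fixed points are the vertices.

**Lemma 2.1.** *Two sections $a,b$ of $G_k(X)$ over a space $Y$ are homotopic over each of the open sets $\{t(a)\ne t(b)\}$ and $\{t(a)\ne\varphi(t(b))\}$.*

*Proof.* Write $a=\sum s_ia_i$ and $b=\sum t_ib_i$. Where $s\ne t$, let $u$ and $v$ be the positive parts of $s-t$ and $t-s$, each scaled to have sum $1$. Their supports are disjoint and lie in the supports of $s$ and $t$ respectively. Linear changes of weight therefore give continuous homotopies
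$$a\simeq\sum u_ia_i\simeq\sum v_ib_i\simeq b.$$
For the second set, first deform $b$ to $\sum\varphi(t)_ib_i$. ∎

These two sets cover $Y$ unless, at some point, $t(a)$ and $t(b)$ are the same vertex. The next proof removes such points, using the fact that $b$ is near a vertex only on sets that contract in $X$.

**Theorem 2.2.** *Assume $(*)$, and let $a,b$ be sections of $G_k(X)_{(0)}$ over $X$. Then $X$ is a union of two open sets over each of which $a\simeq b$.*

*Proof.* Put $E=G_k(X)$, and let $\ell\colon E\to E_{(0)}$ be the localization. Let $R\to X$ be the fibration whose fiber over $x$ consists of the vertical paths from $a(x)$ to $b(x)$. We need a section of the fiberwise join $R*R$. The fiber of $R*R$ is simply-connected and rational. By (S2) it suffices to find a section over some $Y$ for which $Y\to X$ is rationally acyclic.

Let $Y'\to X$ be the homotopy pullback of $\ell$ along $b$. This map is rationally acyclic, and over $Y'$ there is a section $\tilde b=\sum t_ib_i$ of $E$ with $\ell\tilde b\simeq b$. Cover $Y'$ by the open sets
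$$A=\{t\text{ is not a vertex}\}\qquad\text{and}\qquad B=B_0\sqcup\dots\sqcup B_k,\quad B_i=\{t_i>\tfrac12\}.$$

Let $j_i\colon\mathcal PX\to E$ be the inclusion of the $i$th factor, with $i$ read modulo $k+1$. Since $\mathcal PX$ is contractible and the fiber of $E_{(0)}$ is connected, $\ell j_{i+1}$ and $a$ are homotopic as sections over $\mathcal PX$. Pull this homotopy back along $b_i\colon B_i\to\mathcal PX$. We obtain a section $a_B$ of $E$ over $B$, equal to $j_{i+1}b_i$ on $B_i$, together with a homotopy $\ell a_B\simeq a$.

Let $\tilde A\to A$ be the homotopy pullback of $\ell$ along $a$. The section $a_B$ and its homotopy define a lift $A\cap B\to\tilde A$. Let $Y$ be the double mapping cylinder of
$$\tilde A\longleftarrow A\cap B\longrightarrow B.$$
The projection $Y\to Y'$ is rationally acyclic, by Mayer–Vietoris. The tautological section of $E$ over $\tilde A$ and the section $a_B$ combine to give a section $\tilde a$ over $Y$ with $\ell\tilde a\simeq a$.

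If $t(\tilde b)$ is the $i$th vertex at a point of $Y$, then that point lies in $B_i$, where $t(\tilde a)$ is the $(i+1)$st vertex. So the two sets of Lemma 2.1 for $\tilde a$ and $\tilde b$ cover $Y$. The fibration $R$ has a section over each of them, and a partition of unity gives a section of $R*R$ over $Y$. ∎

**Remark 2.3.** In the terminology of [11], the two sections have fiberwise homotopic distance at most one. The statement was suggested by the vanishing of nonlinear obstructions behind Hess's theorem [9], although that theorem is not used.

## 3 Sequences and localization

Theorem 2.2 yields a local-to-global principle, with no restriction on the fundamental group when $k\ge2$.

**Theorem 3.1.** *Let $X$ be a connected complex with finite skeleta, and assume $(*)$. Then $\mathrm{cat}_X(X_n)\le k$ if and only if $G_k(X)_{(p)}$ has a section over $X_n$ for every prime $p$.*

*Proof.* Necessity is clear. For sufficiency, Lemma 1.3 lets us replace $X$ by $X_n$, which we may take to be a finite simplicial complex. Put $E=G_k(X)$, and call a set of primes $P$ *solvable* if $E_P$ has a section.

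Suppose that $P$ and $P'$ are disjoint and solvable, with sections $a$ and $b$. By Theorem 2.2 and subdivision, $X=U\cup V$ for subcomplexes over each of which $a$ and $b$ are rationally homotopic. Lemma 1.1 gives sections $c_U$ and $c_V$ of $E_{P\cup P'}$ over $U$ and $V$, each localizing to the restrictions of $a$ and $b$. Over $U\cap V$ they have the same localizations, so they are homotopic there by the injectivity in Lemma 1.1. They can therefore be glued, and $P\cup P'$ is solvable.

By hypothesis $E_{(0)}$ has a section. Now $E_{(0)}$ is the telescope of the fiberwise localizations obtained by inverting finitely many primes. Since $X$ is compact, some cofinite set of primes is solvable. Adjoin the missing primes one at a time. ∎

**Theorem 3.2.** *If $X$ is simply-connected of finite type, then $\sigma_X(k)=\min_p\sigma_{X_{(p)}}(k)$ for all $k$. If $X$ is also finite, then $\mathrm{cat}(X)=\max_p\mathrm{cat}(X_{(p)})$.*

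*Proof.* The term $\sigma_X(1)$ is the first degree with nonzero homotopy, so it satisfies the formula. Also $X$ is contractible exactly when every $X_{(p)}$ is.

For $k\ge1$, the fibration $G_k(X)_{(p)}$ is the pullback of $G_k(X_{(p)})$ along the $p$-acyclic map $X\to X_{(p)}$. By (S2) it has a section exactly when $\mathrm{cat}(X_{(p)})\le k$. By (S2) and Lemma 1.3(c), it has a section over $X_n$ exactly when $\sigma_{X_{(p)}}(k+1)>n$. Now apply Theorem 3.1. ∎

The basic inequality of [15, Theorem 3.4(a)] is $\sigma_X(k+l)\ge\sigma_X(k)+\sigma_X(l)$. Applying it to each localization sharpens it.

**Corollary 3.3.** *If $X$ is simply-connected of finite type, then*
$$\sigma_X(k+l)\ge\min_p\bigl(\sigma_{X_{(p)}}(k)+\sigma_{X_{(p)}}(l)\bigr)\ge\sigma_X(k)+\sigma_X(l).$$

## 4 Sequences and covering spaces

Our aim here is to show that, for nilpotent $X$, the condition at $p$ in Theorem 3.1 depends only on $X_{(p)}$. Fix a prime $p$ and integers $k,n\ge2$, and write
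$$\mathcal E(X)=G_k(X)_{(p)}[n-1].$$
Call $X$ *good* if $\mathcal E(X)$ has a section.

### 4.1 Torsion prime to $p$

**Proposition 4.1.** *Let $f\colon X\to Y$ be a map of connected spaces, with $\pi_1X$ finitely generated and nilpotent. Suppose that $\pi_1f$ is onto with finite kernel $D$ of order prime to $p$, and that $\pi_if\otimes\mathbb Z_{(p)}$ is an isomorphism for $i\ge2$. Then $f$ is $p$-acyclic, and $X$ is good if and only if $Y$ is.*

*Proof.* The homotopy fiber of $f$ is connected, and its homotopy groups are locally finite without $p$-torsion. So $f$ is $p$-acyclic. A section of $\mathcal E(X)$ gives a section of $\mathcal E(Y)$ over $X$, and hence over $Y$ by (S2).

Now suppose that $Y$ is good. Factor $f$ through the homotopy pullback $X^+=Y\times_{B\pi_1Y}B\pi_1X$. The map $\Omega X\to\Omega X^+$ is a $\mathbb Z_{(p)}$-homology equivalence, so $\mathcal E(X)$ is pulled back from $\mathcal E(X^+)$. We may therefore assume that $\pi_if$ is an isomorphism for $i\ge2$.

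The group $\pi_1X$ is residually finite, and its finite quotients are products of their Sylow subgroups. So $D$ injects into a finite quotient $\Delta$ of order prime to $p$. Let $X'\to X$ be the corresponding covering. The pullback $J$ of $\mathcal PY$ to $X'$ is homotopy discrete, so $J\to X$ has a lift $\lambda\colon J\to\mathcal PX$.

Let $W'$ be the $(k+1)$-fold fiberwise join of $J$ over $X'$. Thus $W'/\Delta=f^*G_k(Y)$. The formula
$$a\Bigl(\sum t_ie_i\Bigr)=\sum t_i\lambda(e_i)$$
defines a section of $G_k(X)$ over $W'$.

Cover $W'$ by the invariant open sets $U'=\{t\text{ is not a vertex}\}$ and $V'=\{\text{some }t_i>\frac12\}$. All $\Delta$-translates of $a$ have the same weight, so Lemma 2.1 shows that they are homotopic over $U'$. They are also homotopic over $V'$, since $V'$ deformation retracts to $k+1$ copies of $J$.

By Lemma 1.2, the classes of $a$ over $U'$ and $V'$ descend to sections of $\mathcal E(X)$ over $U'/\Delta$ and $V'/\Delta$. By the injectivity in that lemma, these are homotopic on the overlap. Gluing gives a map $f^*G_k(Y)\to\mathcal E(X)$ over $X$. It factors through the fiberwise localization and truncation $f^*\mathcal E(Y)$, which has a section. So $X$ is good. ∎

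### 4.2 A vanishing lemma

Let $\tau$ be a finite group, and let $\mathcal C$ be the category of nonempty free $\tau$-sets. A functor $A$ on $\mathcal C$ is *finitary* if $A(S)=\operatorname{colim}A(U)$, where $U$ runs over the nonempty finite $\tau$-subsets of $S$.

Recall that a finitely generated torsion-free nilpotent group of Hirsch length $r$ is the fundamental group of a closed orientable aspherical $r$-manifold.

**Lemma 4.2.** *Let $H$ be such a group. Let $A$ be a finitary functor from $\mathcal C$ to $H$-modules with $H^*(H;A(T))=0$ for all finite $T$. Suppose that $H$ acts on $S\in\mathcal C$, freely on $S/\tau$. Then, for the diagonal action, $H^i(H;A(S))=0$ for $i<r$.*

*Proof.* For finite $U\in\mathcal C$ put
$$C^b(U)=\prod_{T_0\to\dots\to T_b}\mathrm{Map}\bigl(\mathcal C(U,T_0),A(T_b)\bigr),$$
where the $T_j$ range over a skeleton of the finite objects of $\mathcal C$. This is the standard complex computing the derived limits of $A$ over the category of finite objects under $U$. That category has an initial object, so $A(U)\to C^\bullet(U)$ is a resolution. The colimit over $U\subseteq S$ is a resolution $A(S)\to C^\bullet(S)$ by $H$-modules.

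Choose a base point in each $T$, and an $H$-invariant set $O$ of representatives for the $\tau$-orbits of $S$. Then $\mathcal C(U,T)=T^{O\cap U}$. A function on this product is uniquely a sum of functions $f_I$, indexed by $I\subseteq O\cap U$, where $f_I$ depends only on the coordinates in $I$ and vanishes when one of them is the base point. Hence
$$C^b(S)=\bigoplus_{I\subseteq O\text{ finite}}D^b_I,\qquad hD_I^b=D^b_{hI}.$$

The summand $D^b_\varnothing$ is a product of modules $A(T_b)$, so its cohomology vanishes. Since $H$ is torsion-free, it permutes the nonempty finite subsets of $O$ freely. The sum of the other summands is therefore induced from the trivial subgroup, and by Poincaré duality it has no cohomology below degree $r$. So $H^i(H;C^b(S))=0$ for all $i<r$ and all $b$. The spectral sequence of the resolution gives the result. ∎

### 4.3 Descent

Let $L=X_{(p)}$, where $X$ is nilpotent of finite type. Put $\Pi=\pi_1L$, and let $\tau$ be its torsion subgroup, a finite $p$-group.

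A *lattice* is a finitely generated subgroup $\Lambda\subseteq\Pi/\tau$ such that every element of $\Pi/\tau$ has a power in $\Lambda$ with exponent prime to $p$. The intersection of two lattices is a lattice. Let $L_\Lambda$ be the covering of $L$ whose fundamental group is the preimage of $\Lambda$.

**Proposition 4.3.** *If $\Lambda'\subseteq\Lambda$ are lattices, then $L_\Lambda$ is good if and only if $L_{\Lambda'}$ is.*

*Proof.* The pullback of $\mathcal PL_\Lambda$ to $L_{\Lambda'}$ is homotopy discrete, so it maps to $\mathcal PL_{\Lambda'}$ over $L_{\Lambda'}$. Taking joins shows that if $L_\Lambda$ is good, then so is $L_{\Lambda'}$.

For the converse, suppose that $L_{\Lambda'}$ is good. We may assume that the Hirsch length $r$ of $\Lambda$ is positive, since otherwise both lattices are trivial.

*Step 1: the groups.* Multiplying $\Lambda'$ by the terms of the upper central series of $\Lambda$ gives a subnormal series from $\Lambda'$ to $\Lambda$. Its quotients are finitely generated abelian groups whose elements have order prime to $p$. So $[\Lambda:\Lambda']$ is finite and prime to $p$.

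The $p$-torsion of $\pi_1X$ injects into a finite $p$-group quotient, and the quotient map extends to $\Pi$. Let $\Pi_0$ be the kernel of the extension. It is normal and meets $\tau$ trivially, so it centralizes $\tau$. We also regard it as a normal subgroup of $\Pi/\tau$, of $p$-power index. Put
$$H=\Lambda\cap\Pi_0,\qquad H'=\Lambda'\cap\Pi_0.$$
Comparing indices gives $\Lambda=H\Lambda'$, and so $\Lambda/\Lambda'=H/H'$. We shall use the following fact.

$(\dagger)$ *Every finite quotient of $\Pi_0$ is a $p$-group, and $H'$ maps onto it.*

Indeed, elements of $\Pi_0$ have $q$th roots in $\Pi_0$ for all primes $q\ne p$, which gives the first assertion. The second holds because every element of $\Pi_0$ has a power in $H'$ with exponent prime to $p$.

*Step 2: a functor.* Let $Z$ be the covering of $L$ with fundamental group $\tau$, and let $\tilde Z$ be its universal cover. The group $\Pi/\tau$ acts freely on $Z$, and $Z/\Lambda=L_\Lambda$.

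Consider fibrations $J\to Z$ with $J$ nonempty and homotopy discrete, and fiberwise homotopy classes of maps between them. They form a category equivalent to $\mathcal C$, by $J\mapsto\pi_0(J\times_Z\tilde Z)$. For $T\in\mathcal C$, take the $(k+1)$-fold fiberwise join of the corresponding fibration, localize it at $p$, and apply $[n-1]$. Call the result $E_T$ and its fiber $F_T$. Then
$$\Phi(T)=\Gamma(Z;E_T)$$
is a functor from $\mathcal C$ to the unpointed homotopy category. By (S1) the components of $\Phi(T)$ are nilpotent and $p$-local. The functor has three further properties.

(i) The covering of $X$ corresponding to the torsion of $\pi_1X$ has finite type, and it maps $p$-acyclically to $Z$. So $\Phi(T)$ can be computed over a fixed finite complex. It follows that the set of components of $\Phi(T)$, and its homotopy groups, are the colimits of those of $\Phi(U)$ over finite $U\subseteq T$. For finite $T$, the $\mathbb Z_{(p)}$-modules $\pi_mF_T$ and $H^j(Z;\pi_mF_T)$ are finitely generated.

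(ii) An element $g\in\Pi_0$ acts on $\tilde Z$ commuting with $\tau$. So the translate of $J$ by $g$ is naturally isomorphic to $J$ in the category above. Translating sections gives natural automorphisms $\theta_g$ of $\Phi$ with $\theta_{gh}=\theta_g\theta_h$. They are compatible with the Postnikov towers in (S1).

(iii) Let $S\in\mathcal C$ correspond to the pullback of $\mathcal PL_\Lambda$ to $Z$. This fibration is $\Lambda$-equivariant, and $\Lambda$ freely permutes its set of components $S/\tau$. Thus $\Lambda$ acts on $\Phi(S)$, and
$$\Gamma(L_\Lambda;\mathcal E(L_\Lambda))\simeq\Phi(S)^{h\Lambda},\qquad\Gamma(L_{\Lambda'};\mathcal E(L_\Lambda))\simeq\Phi(S)^{h\Lambda'}.$$
An element $g\in H$ acts on $S$ by a $\tau$-bijection, and it acts on $\Phi(S)$ by $\Phi(g)\theta_g$.

Since $L_{\Lambda'}$ is good, $\Phi(S)^{h\Lambda'}$ is nonempty. Choose a point in it, and let $s\in\pi_0\Phi(S)$ be the underlying component. We must show that $\Phi(S)^{h\Lambda}$ is nonempty.

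*Step 3: the component $s$ is $\Lambda$-invariant.* By (i), $s$ comes from $\Phi(U)$ for some finite $U\subseteq S$. As $\Lambda'$ is infinite, there is $g\in\Lambda'$ with $gU\cap U=\varnothing$. The class $s=gs$ also comes from $\Phi(gU)$.

Given morphisms $\psi,\psi'\colon S\to T$, let $\psi''$ agree with $\psi$ on $U$ and with $\psi'$ elsewhere. Then $\psi_*s=\psi''_*s=\psi'_*s$. So $s_T=\psi_*s$ does not depend on $\psi$. The classes $s_T$ are preserved by all morphisms of $\mathcal C$, and $s_S=s$. By (iii), $\theta_g$ fixes $s$ for $g\in H'$, and hence it fixes every $s_T$.

We claim that all of $\Pi_0$ fixes $s_T$ when $T$ is finite. Let $s^m$ be the image of $s_T$ in $\pi_0\Gamma(Z;E_T[m])$, and suppose inductively that $\Pi_0$ fixes $s^{m-1}$. By (S1), the classes lying over $s^{m-1}$ form a torsor under
$$B=\operatorname{coker}\bigl(\pi_1(\Gamma(Z;E_T[m-1]),s^{m-1})\to H^m(Z;\pi_mF_T)\bigr).$$
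This is a finitely generated $\mathbb Z_{(p)}$-module, and $\Pi_0$ acts affinely on the torsor. The quotient of the torsor by $p^jB$ is finite, and $H'$ fixes $s^m$. So $(\dagger)$ shows that $\Pi_0$ fixes $s^m$ modulo $p^jB$. Since $\bigcap_jp^jB=0$, the claim follows.

By naturality $\theta_gs=s$ for all $g\in\Pi_0$. By (iii), $H$ fixes $s$, and therefore so does $\Lambda=H\Lambda'$.

*Step 4: cohomology.* Let $A(T)$ be a fixed layer of the lower central series for the action of $\pi_1$ on some homotopy group of the component $s_T$. The fundamental group acts trivially on this layer, so $A$ is a well-defined functor on $\mathcal C$, with an action $\theta$ of $\Pi_0$. By (i) it is finitary, and $A(T)$ is a finitely generated $\mathbb Z_{(p)}$-module when $T$ is finite. By Step 3, $M=A(S)$ is a $\Lambda$-module. We claim that restriction
$$H^j(\Lambda;M)\to H^j(\Lambda';M)\quad\text{is injective for all }j\text{ and bijective for }j<r.\tag{1}$$

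As the index is prime to $p$, there is a splitting $\mathbb Z_{(p)}[\Lambda/\Lambda']=\mathbb Z_{(p)}\oplus\chi$. By Shapiro's lemma, the map in (1) is split injective with cokernel $H^j(\Lambda;M\otimes\chi)$.

We next check that $H^*(H;B\otimes\chi)=0$ for every finitely generated $\mathbb Z_{(p)}$-module $B$ with an action of $\Pi_0$.

- For $B=\mathbb F_p$ with trivial action, this holds because $H'\to H$ is an isomorphism after localization at $p$, and hence on mod $p$ cohomology.
- If $B$ is finite, then by $(\dagger)$ it has a filtration with trivial quotients $\mathbb F_p$.
- If $B$ is torsion-free, the finite case shows that $p$ acts invertibly on $H^*(H;B\otimes\chi)$. This is a finitely generated $\mathbb Z_{(p)}$-module, so it is zero.

The general case is an extension of the last two. Lemma 4.2, applied to $A\otimes\chi$, now gives $H^j(H;M\otimes\chi)=0$ for $j<r$. The Hochschild–Serre spectral sequence gives the same vanishing for $\Lambda$, which proves (1).

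*Step 5: obstruction theory.* The Borel construction on the component $s$ is a fibration over $B\Lambda$, with a section $c'$ over $B\Lambda'$. Refine its Postnikov tower by the lower central series. The layers are then $K(M,i)$, with $M$ as in Step 4.

We construct sections over $B\Lambda$ through all layers with $i<r$, each pulling back to the image of $c'$ up to homotopy. Suppose this has been done below a given layer. The obstruction to lifting lies in $H^{i+1}(\Lambda;M)$ and vanishes on $\Lambda'$, so it is zero by (1). Over $B\Lambda'$, a chosen lift differs from the image of $c'$ by an element of $H^i(\Lambda';M)$. By (1) we can change the lift to remove this difference.

Finally, $B\Lambda$ is $r$-dimensional, so the layers with $i\ge r$ present no obstruction. Hence $\Phi(S)^{h\Lambda}\ne\varnothing$, and $L_\Lambda$ is good. ∎

## 5 The Mislin genus

We can now prove the main result.

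**Theorem 5.1.** *If $X$ is nilpotent of finite type and $Y\in\mathcal G(X)$, then $\sigma_Y=\sigma_X$. In particular, $\mathrm{cat}(Y)=\mathrm{cat}(X)$ if both spaces are finite-dimensional.*

*Proof.* Fix $p$ and $k,n\ge2$, and identify both $X_{(p)}$ and $Y_{(p)}$ with $L$. The images of $\pi_1X$ and $\pi_1Y$ in $\Pi/\tau$ are lattices $\Lambda_X$ and $\Lambda_Y$. Consider
$$X\longrightarrow L_{\Lambda_X}\longleftarrow L_{\Lambda_X\cap\Lambda_Y}\longrightarrow L_{\Lambda_Y}\longleftarrow Y.$$
Proposition 4.1 applies to the outer maps and Proposition 4.3 to the inner ones. So $X$ is good if and only if $Y$ is. This holds for all $p$, so Lemma 1.3 and Theorem 3.1 show that $\mathrm{cat}_X(X_n)\le k$ if and only if $\mathrm{cat}_Y(Y_n)\le k$. Thus $\sigma_X(j)=\sigma_Y(j)$ for $j\ge3$.

It remains to compare the first terms. Theorem 3.2 covers the simply-connected case, so assume that $\pi=\pi_1X$ is nontrivial. Then $\sigma_X(1)=1$. We compute $\sigma_X(2)$ in three cases.

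If $\pi\not\cong\mathbb Z$, then $\pi$ is not free. A lift of $X_2$ to $G_1(X)\simeq\Sigma\Omega X$ would embed $\pi$ in a free group. So $\sigma_X(2)=2$.

If $X\simeq S^1$, then $\sigma_X(2)=\infty$.

Otherwise $\pi\cong\mathbb Z$, and there is a least $m\ge2$ with $M=\pi_mX\ne0$. We may take $X_m$ to be a wedge of $S^1$ and $m$-spheres, so $\sigma_X(2)>m$. The Serre spectral sequence of $\tilde X\to X\to S^1$ has two columns, so it collapses. In it, multiply a generator of $H^1(\pi;\mathbb Z\pi)$ by the fundamental class in $H^m(\tilde X;M)^\pi$. Up to sign, the product is the identity of $M$ in
$$H^1(\pi;\mathbb Z\pi\otimes\mathrm{End}(M))\cong\mathrm{End}(M).$$
So there is a nonzero cup product in $H^{m+1}(X;\mathbb Z\pi\otimes M)$. It survives on $X_{m+1}$, and therefore $\sigma_X(2)=m+1$.

For spaces of finite type, the localizations determine which case occurs and the value of $m$. Hence $\sigma_X=\sigma_Y$. The last assertion follows by taking $n$ above both dimensions. ∎

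**Remark 5.2.** Hardie's theorem [8] says that $\mathrm{cat}(Y)\le2\sup_n\mathrm{cat}(Y_n)$. Together with Theorem 5.1 it gives $\mathrm{cat}(Y)\le2\,\mathrm{cat}(X)$ for every $Y\in\mathcal G(X)$, with no restriction on dimension.

**Remark 5.3.** The finite type condition in the definition of the genus is needed. If $A\subseteq\mathbb Q$ is the subgroup generated by the reciprocals of all primes, then $K(A,1)$ has the localizations of $S^1$, but $\sigma_{K(A,1)}(2)=2$.

## 6 Infinite complexes and products

Both of our counterexamples come from one rational self-equivalence, which we describe first.

### 6.1 A rational twist

In this subsection all spaces are rationalized, and $k\ge2$. The minimal model of $V=\mathbb CP^k\times S^{2k+1}$ is $\Lambda(x,y,t)$, with $|x|=2$, $|y|=|t|=2k+1$, $dy=x^{k+1}$ and $dx=dt=0$. The substitution $y\mapsto y+t$ defines a self-equivalence of $V$ that is the identity on cohomology. It compresses to a self-equivalence $\alpha$ of the $4k$-skeleton
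$$C=\mathbb CP^k\cup(\mathbb CP^{k-1}\times S^{2k+1}).$$

Let $i\colon\mathbb CP^{k-1}\times S^{2k+1}\to C$ be the inclusion. Let $\rho\colon C\to\mathbb CP^{2k-1}$ be the projection to $\mathbb CP^k$ followed by the inclusion. Call a map to $\mathbb CP^{2k-1}$ *normalized* if it pulls the generator of $H^2$ back to $x$.

**Lemma 6.1.** (a) *If $f\colon C\to\mathbb CP^{2k-1}$ is normalized and $fi$ factors up to homotopy through the projection to $\mathbb CP^{k-1}$, then $f\simeq\rho$.*

(b) *$\rho\alpha\not\simeq\rho$.*

*Proof.* The space $\mathbb CP^{2k-1}$ is a principal $K(\mathbb Q,4k-1)$-fibration over $K(\mathbb Q,2)$, with model $\Lambda(x,z)$ and $dz=x^{2k}$. So the classes of normalized maps from a simply-connected space, if there are any, form a torsor under its group $H^{4k-1}$.

For $V$, $C$ and $\mathbb CP^{k-1}\times S^{2k+1}$ this group has basis $x^{k-1}t$. For $\mathbb CP^{k-1}$ it is zero. This proves (a). The maps $\rho$ and $\rho\alpha$ send $z$ to $x^{k-1}y$ and $x^{k-1}(y+t)$ respectively, which proves (b). ∎

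### 6.2 Infinite complexes

We combine $\alpha$ with Zabrodsky's technique of mixing localizations. As in Roitberg's example [16], an Eilenberg–Mac Lane space provides the rigidity.

**Theorem 6.2.** *For each $k\ge2$ there are simply-connected spaces $W$ and $X$ of finite type, in the same genus, with $\mathrm{cat}(W)=k$ and $\mathrm{cat}(X)=2k$.*

*Proof.* Let $M=\Sigma^{2k-2}K(\mathbb Z,3)$ and
$$W=\mathbb CP^k\cup(\mathbb CP^{k-1}\times M)\subseteq\mathbb CP^k\times M.$$
Since $M$ is a suspension, the subspaces $\mathbb CP^j\cup(\mathbb CP^{j-1}\times M)$ form a cone decomposition of length $k$. Also $x^k\ne0$, so $\mathrm{cat}(W)=k$.

The bottom cell $S^{2k+1}\to M$ is a rational equivalence, so $W_{(0)}\simeq C$. Let $X$ be the homotopy pullback of
$$W_{(2)}\longrightarrow C\xrightarrow{\ \alpha\ }C\longleftarrow W_{\mathrm{odd}},$$
where $W_{\mathrm{odd}}$ is the localization at the odd primes. The two projections from $X$ are localizations. Hence $X$ is simply-connected of finite type, and $X\in\mathcal G(W)$. Since $\alpha^*x=x$, there is a corresponding generator $x\in H^2(X;\mathbb Z)$. By Remark 5.2, $\mathrm{cat}(X)\le2k$.

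Put $Y=\mathbb CP^{2k-1}$. We claim that every normalized map $g\colon W\to Y_{(p)}$ rationalizes to $\rho$. By Zabrodsky's extension of Miller's theorem [19], the pointed mapping space $\mathrm{map}_*(K(\mathbb Z,3),Y^\wedge_p)$ is weakly contractible. So is $\mathrm{map}_*(M,Y^\wedge_p)$. After $p$-completion, the restriction of $g$ to $\mathbb CP^{k-1}\times M$ therefore factors through $\mathbb CP^{k-1}$.

The restriction of $g$ to $\mathbb CP^{k-1}\times S^{2k+1}$ defines an element of the finitely generated $\mathbb Z_{(p)}$-module $\pi_{2k+1}\mathrm{map}(\mathbb CP^{k-1},Y_{(p)})$. Completing the target tensors this module with the $p$-adic integers, and this kills the element. So the element is torsion, and the claim follows from Lemma 6.1(a).

Suppose that $\mathrm{cat}(X)\le2k-1$. Then $x\colon X\to\mathbb CP^\infty$ lifts to $G_{2k-1}(\mathbb CP^\infty)\simeq Y$. Localizing the lift gives normalized maps $W_{(2)}\to Y_{(2)}$ and $W_{\mathrm{odd}}\to Y_{\mathrm{odd}}$. Their rationalizations $f'$ and $f''$ satisfy $f'\simeq f''\alpha$. The claim, with $p=2$ and $p=3$, gives $f'\simeq\rho\simeq f''$. This contradicts Lemma 6.1(b). ∎

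### 6.3 Products

Finally, we use $\alpha$ to make the categorical structure of a space incompatible with that of one of its skeleta. This is in the spirit of the examples of Dupont [4] and Stanley [18] that separate category from cone length. All spaces are again rationalized.

**Theorem 6.3.** *For each even $N\ge8$ there is a simply-connected rational space $Y$ such that, for the rational sphere $S=S^{2N}$,*
$$\sigma_{Y\times S}(4)\le 2N+7<3N\le(\sigma_Y*\sigma_S)(4).$$

*Proof.* Take $k=2$ in Section 6.1, so that $C=\mathbb CP^2\cup(S^2\times S^5)$. For even $a,b\ge2$ let
$$K_{a,b}=(S^2\vee S^b)\times S^5\times S^a\supseteq S^2\times S^5.$$
Write $x,v,w$ for the cohomology classes of $S^2,S^b,S^a$. Form the homotopy pushouts along $S^2\times S^5$
$$A=C\cup_i\bigl((S^2\vee S^2)\times S^5\bigr),\qquad Y=A\cup_{\alpha i}K_{N,N}.$$

We first bound $\sigma_Y$ from below. The space $A$ has dimension $7$ and cone length $2$. The other cells of $Y$ have dimensions between $N$ and $2N+5$. So $\sigma_Y(3)\ge N$.

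Since $\alpha$ is an equivalence, the pair $(C\cup_{\alpha i}K_{N,N},\,C)$ is equivalent to $(\mathbb CP^2\cup_{S^2}K_{N,N},\,C)$. Filter the product by the number of sphere factors, and put the top cell of $\mathbb CP^2$ in stage two. This gives a cone decomposition of length $3$ with $C$ inside the second stage. To obtain $Y$, add an $S^2$ at the first stage, and at the third stage add a $7$-cell attached to $C\vee S^2$. Thus $\mathrm{cat}(Y)\le3$, so $\sigma_Y(4)=\infty$ and
$$(\sigma_Y*\sigma_S)(4)=\sigma_Y(3)+2N\ge3N.$$

The $(2N+7)$-skeleton of $Y\times S$ is $T=Y\cup(A\times S)$. Suppose, for a contradiction, that $\mathrm{cat}_{Y\times S}(T)\le3$.

Both $K_{N,N}$ and $K_{2N,2}$ map to $T$. On $S^2\times S^5$ these maps are $\alpha i$ and $i$ respectively. The common class $x$, and the classes $v,w$ of each of the two spaces, extend to $Y\times S$. Let $R$ be the polynomial algebra on these five classes, with augmentation ideal $\mathfrak m$. It is the minimal model of a product of Eilenberg–Mac Lane spaces, and the resulting map from $T$ to that product has category at most $3$.

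By Félix and Halperin [5], such a map lifts to the realization of a relative Sullivan model $\mathcal M$ of $R\to R/\mathfrak m^4$. Choose $z_1\in\mathcal M$ with $dz_1=x^4$. The assignment $z\mapsto z_1$ then defines a normalized map $f\colon T\to\mathbb CP^3$.

Let $K$ be either $K_{N,N}$ or $K_{2N,2}$, with its classes $v,w$. Choose $z_2,z_3\in\mathcal M$ with $dz_2=x^3w$ and $dz_3=x^2vw$. The cohomology of $\mathcal M$ lies in even degrees, so the odd cocycles $wz_1-xz_2$ and $vz_2-xz_3$ are coboundaries.

Since $K$ is formal, the restriction of the lift to $K$ is represented by a morphism $\mathcal M\to(H^*(K),0)$. The images $h_j$ of the $z_j$ satisfy
$$wh_1=xh_2,\qquad vh_2=xh_3.$$
Now $H^*(K)=B\oplus xB\oplus vB$, where $B=H^*(S^5\times S^a)$ and $x^2=xv=v^2=0$. The second equation forces $h_2\in xB\oplus vB$. The first then gives $wh_1=0$, so $h_1$ is a multiple of $w$.

With the standard formal models of products and wedges of spheres, the restriction of $f$ to $S^2\times S^5\subseteq K$ is therefore given by $x\mapsto x$ and $z\mapsto0$. So it factors through the projection to $S^2$.

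Apply Lemma 6.1(a) to both choices of $K$. We obtain $f|_C\simeq\rho$ and $f|_C\circ\alpha\simeq\rho$, contradicting Lemma 6.1(b). Hence $\sigma_{Y\times S}(4)\le2N+7$. ∎
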